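\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\sq}{\operatorname{sq}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\gloss}[1]{\hfill$\blacktriangleright$ #1}

\title{The Weak Witness Conjecture Fails for\\ Polynomial Ordinary Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

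\begin{document}
\maketitle

\begin{abstract}
The usual way to decide whether a constant is zero is to compute many of its digits. The witness conjectures of van der Hoeven predict how many digits are enough, in terms of the size $s$ of a formula for the constant. The linear and polynomial predictions were refuted in 2006. The weak witness conjecture, which allows $K^s$ digits, survived.

We disprove it for differentially algebraic constants, that is, for the constants built from arithmetic operations and values of solutions of polynomial ordinary differential equations. The number of digits needed is at least $2^{2^{s^c}}$ for some $c>0$. This holds even if all coefficients and all intermediate values are bounded. It also holds if only scalar equations of bounded order and degree are used.

The examples are explicit. One is a quadratic system in dimension $4k+16$, with bounded integer coefficients and a bounded solution, whose first component at time $1$ is positive and less than $2^{-2^{2^k}}$. The system integrates a product of two theta functions, and all terms of the result cancel except those indexed by the solutions of a Pell equation.

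We also show that differentially algebraic constants can have arbitrarily large irrationality exponents.
\end{abstract}

\section{Introduction}

Since the work of \citet{Sha41} on the differential analyser, a standard way to give a function by a finite amount of data is to write it as a component of the solution of a polynomial initial value problem
\begin{equation}\label{eq:ivp}
y(0)=a,\qquad y'(t)=p(y(t)),
\end{equation}
where $p$ is a vector of polynomials. The exponential and the logarithm are of this kind, and so are Bessel, hypergeometric, elliptic and modular functions.

Exact computation with such functions needs a test for equality. For power series, and even for transseries, such tests exist \citep{DL84,CFH26}, provided that one can test equality of the constants involved. For the constants themselves no test is known. Already for the \emph{exp-log constants}, built from the integers by arithmetic operations, $\exp$ and $\log$, the termination of the algorithm of \citet{Ric97} rests on Schanuel's conjecture.

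In practice one evaluates the constant numerically, and declares it to be zero if enough digits vanish. Some care is needed, as the ``high precision frauds'' of \citet{BB92} show. The simplest fraud is a tower such as $\exp(-\exp(\exp(10)))$, and it disappears if functions may only be evaluated where they are well behaved. Under such a precaution, \citet{vdH97,vdH01} conjectured that numerical evaluation is a correct test, with a precision that depends moderately on the size of the formula. These \emph{witness conjectures} were made for exp-log constants and extended to values of differentially algebraic functions. This paper is about the second class, which we now define.

Throughout, $\norm{\cdot}$ is the sup norm. The \emph{weight} of a polynomial is the sum of the absolute values of its coefficients. The degree and the weight of a vector of polynomials are the largest degree and weight of its components.

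\begin{definition}[Formula]\label{def:formula}
A \emph{formula} is a finite tree, with a real value, built from:
\begin{itemize}
\item $0$ and $1$ \gloss{leaves}
\item $a+b$, $a-b$, $ab$, and $a/b$ with $b\neq0$ \gloss{arithmetic nodes}
\item $\Sol_{p,j}(a_1,\dots,a_d;h)$, with $p\in\Q[X_1,\dots,X_d]^d$ and $1\leqslant j\leqslant d$ \gloss{integration nodes}
\end{itemize}
where $a,b,a_i,h$ are formulas. The value of an integration node is $y_j(h)$, where $y$ is the power series solution of \eqref{eq:ivp} and $h$ must lie in its open disc of convergence. The node is \emph{scalar} if $j=1$ and $p=(X_2,\dots,X_d,P)$, so that it evaluates a solution of the equation $f^{(d)}=P(f,\dots,f^{(d-1)})$ of order $d$. The \emph{size} of a formula is its number of nodes plus the binary length of the polynomials at its integration nodes. The values of formulas are the \emph{differentially algebraic constants}.
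\end{definition}

A subformula that is used twice is counted twice. To follow a solution along a long interval, one cuts the interval into short steps and nests the nodes.

\begin{definition}[Witness function]\label{def:witness}
Let $B\geqslant1$ and $0<\lambda<1/B$. A formula is \emph{$(B,\lambda)$-admissible} if at each of its integration nodes:
\begin{itemize}
\item $y$ is holomorphic and $\norm{y}\leqslant B$ on the disc $|t|<1/B$ \gloss{$y$ is well behaved}
\item $|h|\leqslant\lambda$ \gloss{the step is short}
\end{itemize}
A \emph{witness function} for a class of formulas is a function $\varpi$ such that every formula of the class with size at most $s$ has either the value $0$ or a value of modulus at least $2^{-\varpi(s)}$.
\end{definition}

The \emph{strong} witness conjecture asks for a linear witness function, and the \emph{weak} witness conjecture asks for one of the form $\varpi(s)=K^s$. Linear and polynomial bounds fail, already for exp-log constants \citep{vdH06}; see also \citet{RE06} for the related uniformity conjecture. Those counterexamples evaluate, at a small point, a function that vanishes to a high order at the origin. Orders of vanishing are limited, however. A nonzero component of a system \eqref{eq:ivp} of dimension $d$ and bounded degree vanishes to order at most $2^{O(d\log d)}$ \citep{Gab99}, and \citet{vdHS06} proved an analogue of the witness conjectures for power series. To our knowledge, the weak conjecture for constants has been neither proved nor refuted. We show that it is false, even for two very restricted kinds of formulas.

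\begin{definition}[Tame formula]\label{def:tame}
A formula is \emph{tame} if:
\begin{itemize}
\item every subformula has its value in $[-12,12]$ \gloss{no large values}
\item every divisor has modulus at least $1/12$ \gloss{no small divisors}
\item every $p$ has integer coefficients, and degree and weight at most $12$ \gloss{no stiffness}
\end{itemize}
\end{definition}

\begin{theorem}\label{th:main}
There is a constant $B$ such that for every $\lambda\in(0,1/B)$ there is $c>0$ with the following property. Every witness function for the $(B,\lambda)$-admissible formulas satisfies
\[\varpi(s)\geqslant 2^{2^{s^c}}\qquad\text{for all large }s.\]
The same holds for each of the following smaller classes:
\begin{itemize}
\item[(a)] the admissible formulas that are tame;
\item[(b)] the admissible formulas whose integration nodes are all scalar, of order and degree at most $B$.
\end{itemize}
\end{theorem}

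\begin{remark}[Conventions]
Definitions~\ref{def:formula} and~\ref{def:witness} are our own wording of the setting, and there are other ways to measure size. Theorem~\ref{th:main} is stated so that these choices do not matter. A polynomial change of the size only changes $c$. Allowing complex constants, rational right-hand sides, or shared subformulas only adds formulas or shortens them. Since $\lambda$ is arbitrary, evaluation can be confined to any fixed fraction of the radius of convergence.
\end{remark}

The theorem comes from two families of trajectories. Let
\[\omega=4\int_0^1\frac{dt}{\sqrt{1+t^4}}.\]
We call a sequence of vectors $(a_k)_{k\geqslant1}$ \emph{simple} if all the coordinates of $a_k$ can be obtained from $1$, $\pi$, $e^{-\pi}$ and $\omega$ by a total of $O(k)$ arithmetic operations and square roots, where intermediate results may be reused.

\begin{theorem}\label{th:short}
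For every $k\geqslant1$ there are a homogeneous quadratic vector field $p_k$ on $\R^{4k+16}$, with integer coefficients and weight at most $12$, and a point $a_k$, such that the sequence $(a_k)$ is simple and the solution of $y'=p_k(y)$, $y(0)=a_k$ satisfies
\[\norm{y(t)}\leqslant4\quad\text{for }t\in[0,1],\qquad 0<y_1(1)<2^{-5^{2^k}}.\]
\end{theorem}

In dimension $48$, for example, the first $10^{178}$ binary digits of $y_1(1)$ vanish.

In fixed dimension, the cost of solving \eqref{eq:ivp} numerically is governed by the length of the trajectory and the number of digits requested \citep{PG16}. The next theorem shows that a number of digits polynomial in the length is not enough to find the sign of the result, even for one fixed vector field.

\begin{theorem}\label{th:fixed}
There are a cubic vector field $p^*$ on $\R^{20}$, with integer coefficients and weight at most $12$, and a simple sequence $(a_k^*)$, such that for $T=2\pi\cdot4^k$ the solution of $y'=p^*(y)$, $y(0)=a_k^*$ satisfies
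\[\norm{y(t)}\leqslant1\quad\text{for }t\in[0,T],\qquad 0<y_1(T)<2^{-2^{\sqrt T}}.\]
\end{theorem}

The same construction has a consequence for individual constants. The \emph{irrationality exponent} of an irrational number $\gamma$ is the supremum of the $\nu$ such that $|\gamma-a/b|<b^{-\nu}$ for infinitely many fractions $a/b$. It equals $2$ for almost all real numbers, for algebraic numbers by Roth's theorem, and for the irrational values at rational points of $E$-functions with rational coefficients \citep{FR25}. This does not extend to nonlinear equations.

\begin{theorem}\label{th:irr}
Let $D$ be a positive integer that is not a square, and let $(x_n,y_n)_{n\geqslant1}$ be the solutions of $x^2-Dy^2=1$ in positive integers, in increasing order. Then $\gamma_D=\sum_{n\geqslant1}2^{-x_n^2}$ is a differentially algebraic constant, and its irrationality exponent is $(x_1+y_1\sqrt D)^2>4D$.
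\end{theorem}

The ingredients are classical. Detecting a Diophantine equation by integrating generating series around a circle is the first step of the circle method, and \citet{Pla78} used integrals of this type to prove hardness results. Pell equations whose least solution has exponentially many digits are discussed by \citet{Lag80}. What makes the combination work is that the $j$-fold frequency doubling of a theta function is produced by a chain of $j$ quadratic equations whose coefficients do not grow with $j$ (Lemma~\ref{lem:chain}).

Section~\ref{sec:theta} recalls the facts on theta functions that we use. Theorems~\ref{th:short} and~\ref{th:fixed} are proved in Section~\ref{sec:small}. Section~\ref{sec:tame} turns the first into tame formulas of polynomial size, which gives Theorem~\ref{th:main}(a). Section~\ref{sec:scalar} turns the second into scalar formulas, which gives Theorem~\ref{th:main}(b). Theorem~\ref{th:irr} is proved in Section~\ref{sec:irr}.

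\section{The Theta Constants}\label{sec:theta}

The three propositions of this section are classical and are quoted without proof. They can be found in \citet[Chapters 1--3]{BB87}, except for the system of \citet{Hal81}, for which see also \citet{Ohy95}. For $|q|<1$ let
\[\theta_2(q)=\sum_{n\in\Z}q^{(n+1/2)^2},\qquad
\theta_3(q)=\sum_{n\in\Z}q^{n^2},\qquad
\theta_4(q)=\sum_{n\in\Z}(-1)^nq^{n^2}.\]
Write $\delta=q\,d/dq$ and
\[\xi=2\,\frac{\delta\theta_2}{\theta_2},\qquad
\eta=2\,\frac{\delta\theta_3}{\theta_3},\qquad
\zeta=2\,\frac{\delta\theta_4}{\theta_4}.\]

\begin{proposition}[Differential relations]\label{prop:halphen}
The functions $\xi,\eta,\zeta$ are holomorphic on the unit disc, have real Taylor coefficients, and satisfy Halphen's system
\begin{equation}\label{eq:halphen}
\delta\xi=\xi\eta+\xi\zeta-\eta\zeta,\qquad
\delta\eta=\eta\xi+\eta\zeta-\xi\zeta,\qquad
\delta\zeta=\zeta\xi+\zeta\eta-\xi\eta.
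\end{equation}
Moreover,
\begin{equation}\label{eq:differences}
\xi-\zeta=\tfrac12\theta_3^4,\qquad \eta-\zeta=\tfrac12(\theta_3^4-\theta_4^4).
\end{equation}
\end{proposition}

We write $H(\xi,\eta,\zeta)$ for the vector of the three right-hand sides of \eqref{eq:halphen}.

\begin{proposition}[Duplication]\label{prop:dup}
We have $2\theta_3(q^2)^2=\theta_3(q)^2+\theta_4(q)^2$ and $\theta_4(q^2)^2=\theta_3(q)\theta_4(q)$.
\end{proposition}

\begin{proposition}[Values at the lemniscatic point]\label{prop:values}
Let $r=e^{-\pi}$. Then
\[\theta_3(r)^2=\frac{\omega}{\pi},\qquad
\theta_4(r)^2=\frac{\omega}{\pi\sqrt2},\qquad
\eta(r)=\frac1{2\pi}.\]
\end{proposition}

The first value is usually written $\frac2\pi\int_0^{\pi/2}(1-\frac12\sin^2\phi)^{-1/2}d\phi$, and the substitution $t=\tan(\phi/2)$ gives the form above. The third follows by differentiating $\theta_3(e^{-\pi/t})=\sqrt t\,\theta_3(e^{-\pi t})$ at $t=1$. The letter $r$ denotes $e^{-\pi}$ in the whole paper. Note that $re^{1/10}<1/20$.

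\section{Proof that bounded trajectories reach very small values}\label{sec:small}

This section proves Theorems~\ref{th:short} and~\ref{th:fixed}. Here and in the next two sections, $k\geqslant1$ and
\[m=2k+1,\qquad D=2^m=2\cdot4^k.\]

\subsection{Some remarks}

We shall need the function $\theta_4(q^D)$. Substituting $q^D$ for $q$ in \eqref{eq:halphen} would create the large coefficient $D$. Instead we double the frequency $m$ times. For $j\geqslant0$ put
\[\zeta_j(q)=2^j\zeta\big(q^{2^j}\big),\qquad \eta_j(q)=2^j\eta\big(q^{2^j}\big).\]

\begin{lemma}[Doubling chain]\label{lem:chain}
For every $j\geqslant0$ we have $\zeta_{j+1}=\frac12(\eta_j+\zeta_j)$ and
\[\delta\zeta_{j+1}=\zeta_j\,(2\zeta_{j+1}-\zeta_j).\]
\end{lemma}

\begin{proof}
The logarithmic derivative of $\theta_4(q^2)^2=\theta_3(q)\theta_4(q)$ gives $2\zeta(q^2)=\frac12(\eta(q)+\zeta(q))$. Replacing $q$ by $q^{2^j}$ and multiplying by $2^j$ gives the first identity. By \eqref{eq:halphen} we have $\delta(\eta+\zeta)=2\eta\zeta$. Hence
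\[\delta(\eta_j+\zeta_j)=4^j\cdot2\eta\big(q^{2^j}\big)\zeta\big(q^{2^j}\big)=2\eta_j\zeta_j.\]
So $\delta\zeta_{j+1}=\eta_j\zeta_j$, and $\eta_j=2\zeta_{j+1}-\zeta_j$.
\end{proof}

The two series that we compare are
\[u(q)=\theta_3(q)-1=2\sum_{x\geqslant1}q^{x^2},\qquad
v(q)=q\big(1-\theta_4(q^D)\big)=2\sum_{y\geqslant1}(-1)^{y+1}q^{Dy^2+1}.\]
Since $\delta\big(\theta_4(q^D)\big)=\frac12\zeta_m\theta_4(q^D)$, they satisfy
\begin{equation}\label{eq:uv}
\delta u=\tfrac12\eta\,(1+u),\qquad \delta v=v+\tfrac12\zeta_m(v-q).
\end{equation}

\begin{lemma}[Bounds]\label{lem:bounds}
If $|q|\leqslant1/20$, then $|\xi|\leqslant1$, and $|\eta|$, $|u|$, $|v|$ and all the $|\zeta_j|$ are at most $1/4$.
\end{lemma}

\begin{proof}
We have $2\sum_{n\geqslant1}n^2|q|^{n^2}\leqslant2.01|q|$. So for $\theta\in\{\theta_3,\theta_4\}$, both $|\theta-1|$ and $|\delta\theta|$ are at most $2.01|q|\leqslant0.101$. This gives the bounds on $u$ and $v$, and also
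\[|\eta|,\ |\zeta|\leqslant\frac{4.02\,|q|}{0.899}\leqslant5|q|.\]
Hence $|\zeta_j|\leqslant5\cdot2^j\cdot20^{-2^j}\leqslant1/4$. Finally, \eqref{eq:differences} gives $|\xi|\leqslant\frac14+\frac12(1.101)^4<1$.
\end{proof}

The values of these functions at $r$ come from the arithmetic-geometric mean iteration.

\begin{lemma}[Initial values]\label{lem:initial}
Let $\alpha_j=\theta_3(r^{2^j})^2$ and $\beta_j=\theta_4(r^{2^j})^2$. Then
\[\alpha_0=\frac\omega\pi,\qquad\beta_0=\frac{\alpha_0}{\sqrt2},\qquad
\alpha_{j+1}=\frac{\alpha_j+\beta_j}2,\qquad\beta_{j+1}=\sqrt{\alpha_j\beta_j},\]
and
\begin{gather*}
\eta(r)=\frac1{2\pi},\qquad
\xi(r)=\frac1{2\pi}+\frac{\alpha_0^2}4,\qquad
\zeta_0(r)=\frac1{2\pi}-\frac{\alpha_0^2}4,\\
\zeta_{j+1}(r)=\zeta_j(r)+2^{j-2}(\alpha_j^2-\beta_j^2),\qquad
u(r)=\sqrt{\alpha_0}-1,\qquad v(r)=r\big(1-\sqrt{\beta_m}\big),\\
\zeta(r^D)=2^{-m}\zeta_m(r),\qquad
\xi(r^D)=\zeta(r^D)+\frac{\alpha_m^2}2,\qquad
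\eta(r^D)=\zeta(r^D)+\frac{\alpha_m^2-\beta_m^2}2.
\end{gather*}
\end{lemma}

\begin{proof}
The first line follows from Propositions~\ref{prop:dup} and~\ref{prop:values}. The other formulas follow from \eqref{eq:differences}, from the definitions, and from the identity $\zeta_{j+1}-\zeta_j=\frac12(\eta_j-\zeta_j)$ given by Lemma~\ref{lem:chain}.
\end{proof}

The series $u$ and $v$ have common exponents, but the first one is very large. Let
\[S_k=\sum_{\substack{x,y\geqslant1\\ x^2-Dy^2=1}}(-1)^{y+1}r^{2x^2},\qquad \varepsilon=3+2\sqrt2.\]
By the orthogonality of the functions $e^{2int}$ on $[0,\pi]$,
\begin{equation}\label{eq:parseval}
\int_0^\pi u(re^{2it})\,\overline{v(re^{2it})}\,dt=4\pi S_k.
\end{equation}

\begin{lemma}[Pell gap]\label{lem:pell}
We have $0<4\pi^2S_k<2^{-\varepsilon^{2^k}}$.
\end{lemma}

\begin{proof}
The solutions of $U^2-2V^2=1$ in positive integers are given by $U_n+V_n\sqrt2=\varepsilon^n$ for $n\geqslant1$. Every $U_n$ is odd. We have $V_0=0$, $V_1=2$ and $V_{n+2}=6V_{n+1}-V_n$. So every $V_n$ is even, and $V_n\equiv2\pmod4$ when $n$ is odd. Since $V_{2n}=2U_nV_n$, the $2$-adic valuation of $V_n$ is one more than that of $n$.

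The pairs $(x,y)$ in the sum are therefore the pairs $(U_n,V_n/2^k)$ where $n$ is a positive multiple of $2^{k-1}$. The first pair has $n=2^{k-1}$, and its $y$ is odd. It contributes $+r^E$, where $E=2U_n^2\geqslant18$. The other terms have distinct integer exponents greater than $E$, so $|S_k-r^E|\leqslant r^E/19$. As $r<2^{-4}$, we get
\[0<4\pi^2S_k<42\cdot2^{-4E}<2^{-2E}.\]
Finally, $2E=(\varepsilon^n+\varepsilon^{-n})^2>\varepsilon^{2^k}$.
\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem~\ref{th:short}]
Let $q=re^{2it}$ for $t\in[0,\pi]$, so that $d/dt=2i\delta$. Define a real function $w$ by $w(0)=0$ and $w'=\Re(u\bar v)$. By \eqref{eq:halphen}, Lemma~\ref{lem:chain} and \eqref{eq:uv},
\begin{equation}\label{eq:system}
\left\{\begin{aligned}
q'&=2iq\\
(\xi,\eta,\zeta_0)'&=2iH(\xi,\eta,\zeta_0)\\
\zeta_{j+1}'&=2i\zeta_j(2\zeta_{j+1}-\zeta_j)\quad(0\leqslant j<m)
\end{aligned}\right.
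\qquad
\left\{\begin{aligned}
u'&=i\eta(1+u)\\
v'&=2iv+i\zeta_m(v-q)\\
w'&=\Re(u\bar v).
\end{aligned}\right.
\end{equation}
Let $z$ be the real vector made of $w$, followed by the real and imaginary parts of the $m+6$ complex unknowns. Then $z'=P_2(z)+P_1(z)$, where $P_2$ is homogeneous quadratic and $P_1$ is linear, both with integer coefficients. The real part and the imaginary part of a product of two complex unknowns each have weight $2$. Hence $P_2+P_1$ has weight at most $12$. By Lemma~\ref{lem:bounds}, $\norm{z(t)}\leqslant1$ on $[0,\pi]$.

Now put $y(t)=(\tilde z(t),\pi)$ with $\tilde z(t)=\pi z(\pi t)$. This vector has $2(m+6)+2=4k+16$ coordinates and norm at most $\pi$ on $[0,1]$. If $y_*$ denotes its last coordinate, then
\[\tilde z'=P_2(\tilde z)+y_*P_1(\tilde z),\qquad y_*'=0.\]
This homogeneous quadratic field is $p_k$. The initial points form a simple sequence by Lemma~\ref{lem:initial}. By \eqref{eq:parseval} we have $y_1(1)=\pi w(\pi)=4\pi^2S_k$, and Lemma~\ref{lem:pell} concludes because $\varepsilon>5$.
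\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fixed}]
We have $T=\pi D$. Let $\mu=1/D$, viewed as a constant unknown, and let $q=re^{2i\mu t}$ for $t\in[0,T]$. Write $\hat\xi,\hat\eta,\hat\zeta$ for the values of $\xi,\eta,\zeta$ at $q^D=r^De^{2it}$, so that $\hat\zeta=\mu\zeta_m$. Define $w$ by $w(0)=0$ and the last equation below. Then
\begin{equation}\label{eq:fixed}
\left\{\begin{aligned}
\mu'&=0\\
q'&=2i\mu q\\
(\xi,\eta,\zeta)'&=2i\mu H(\xi,\eta,\zeta)\\
(\hat\xi,\hat\eta,\hat\zeta)'&=2iH(\hat\xi,\hat\eta,\hat\zeta)
\end{aligned}\right.
\qquad
\left\{\begin{aligned}
u'&=i\mu\eta(1+u)\\
v'&=2i\mu v+i\hat\zeta(v-q)\\
w'&=\mu\Re(u\bar v).
\end{aligned}\right.
\end{equation}
There are nine complex unknowns and two real ones. Splitting into real and imaginary parts, with $w$ listed first, gives a cubic field $p^*$ on $\R^{20}$ of weight at most $12$, which does not depend on $k$. The solution has norm at most $1$ on $[0,T]$ by Lemma~\ref{lem:bounds}, and the initial points form a simple sequence by Lemma~\ref{lem:initial}. By \eqref{eq:parseval}, $w(T)=4\pi S_k$. Since $\log_2\varepsilon>2.54>\sqrt{2\pi}$, we have $\varepsilon^{2^k}>2^{\sqrt T}$, and Lemma~\ref{lem:pell} concludes.
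\end{proof}

\section{Proof that tame formulas have no exponential witness function}\label{sec:tame}

This section proves Theorem~\ref{th:main}(a). Fix $B\geqslant24^{12}$ and $\lambda\in(0,1/B)$. Call a formula \emph{good} if it is tame and $|h|\leqslant\lambda$ at each integration node. Implied constants may depend on $\lambda$, but not on $k$, $j$ or $d$.

\subsection{Some remarks}

\begin{remark}[Good formulas are admissible]\label{rem:cauchy}
If $p$ has degree and weight at most $12$, then $\norm p\leqslant12\cdot24^{12}$ on the complex polydisc of radius $24$. By Cauchy's existence theorem, a solution with $\norm{y(0)}\leqslant12$ is holomorphic and bounded by $24$ on the disc $|t|<24^{-12}$. This holds in every dimension.
\end{remark}

\begin{lemma}[Long steps]\label{lem:steps}
Let $p$ be a field in dimension $d$ with integer coefficients, and with degree and weight at most $12$. Let $|h|\leqslant4$, and let $y$ be a solution with $\norm y\leqslant12$ between times $0$ and $h$. If $h$ and the coordinates of $y(0)$ have good formulas of size at most $s$, then the coordinates of $y(h)$ have good formulas of size at most $(2d)^{O(1)}s$.
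\end{lemma}

\begin{proof}
Choose $\ell$ with $4\cdot2^{-\ell}\leqslant\lambda$, and write $2^{-\ell}h$ by dividing $\ell$ times by $1+1$. Use $2^\ell$ successive steps of this length. The field $p$ has binary length $O(d^2)$. If $s_i$ bounds the sizes after $i$ steps, we can take $s_{i+1}=ds_i+s+O(d^2)$. The number of steps depends only on $\lambda$.
\end{proof}

The recursion of Lemma~\ref{lem:initial} cannot be used as it stands, because each step uses the previous values twice, and the resulting tree has exponential size. We rewrite it so that the previous value occurs only once.

\begin{lemma}[Formulas for the initial values]\label{lem:formulas}
The numbers $\pi$, $\omega$ and $r$, and all the numbers of Lemma~\ref{lem:initial} with index at most $m$, have good formulas of size $O(k^3)$. Outside the subformulas for $\pi$ and $\omega$, all integration nodes of these formulas are scalar, of order at most $2$ and degree at most $3$.
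\end{lemma}

\begin{proof}
The numbers $\pi$ and $\omega$ are the values $y_3(1)$ for the two systems
\[y'=(1,\,-2y_1y_2^2,\,4y_2)\qquad\text{and}\qquad y'=(1,\,-2y_1^3y_2^3,\,4y_2),\]
with $y(0)=(0,1,0)$. Indeed, $y_2(t)$ is $(1+t^2)^{-1}$ in the first case and $(1+t^4)^{-1/2}$ in the second. The number $r$ is $f(-\pi)$, where $f'=f$ and $f(0)=1$. Lemma~\ref{lem:steps} gives good formulas of size $O(1)$ for these three numbers.

Let $\phi(t)=(1+2t)^{-1/2}$ be the solution of $\phi'=-\phi^3$ with $\phi(0)=1$. For $x\in[3/4,2]$ we have $\sqrt x=1/\phi((x-1)/2)$. By Lemma~\ref{lem:steps}, taking such a square root multiplies the size by $O(1)$. Let also $\sq(t)=t^2$ be the solution of $f''=2$ with $f(0)=f'(0)=0$.

Put $\sigma_j=\beta_j/\alpha_j$. This sequence increases from $1/\sqrt2$ and tends to $1$. By Lemma~\ref{lem:initial},
\[\sigma_{j+1}=\frac{2\sqrt{\sigma_j}}{1+\sigma_j}=\sqrt{1-\kappa_j^2},
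\qquad\text{where}\quad\kappa_j=\frac2{1+\sigma_j}-1\in[0,1/5].\]
Only the first $O(1)$ indices $j$ have $\kappa_j>\lambda$. For them we use the square root just described. For all later indices we write
\[\sigma_{j+1}=\frac1{\phi\big(-\sq(\kappa_j)/2\big)},\]
with one integration node for $\sq$ and one for $\phi$. Both have a step of length at most $\lambda$, and $\sigma_j$ occurs only once on the right. Hence $\sigma_j$ has a good formula of size $O(j+1)$.

It follows that $\alpha_j=\alpha_0\prod_{i<j}\frac{1+\sigma_i}2$ and $\beta_j=\alpha_j\sigma_j$ have good formulas of size $O((j+1)^2)$. Their values lie in $[\beta_0,\alpha_0]\subseteq[3/4,5/4]$. We write $2^{j-2}(\alpha_j^2-\beta_j^2)$ by multiplying $(\alpha_j^2-\beta_j^2)/4$ by $1+1$ a total of $j$ times. The intermediate values are at most the final one, which is $\zeta_{j+1}(r)-\zeta_j(r)\leqslant1/2$. Adding these increments gives a good formula of size $O((j+1)^3)$ for $\zeta_j(r)$. The remaining numbers need $m$ divisions by $2$ and $O(1)$ further operations.
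\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
By Lemma~\ref{lem:formulas}, the coordinates of the point $a_k$ of Theorem~\ref{th:short} have good formulas of size $O(k^3)$. Apply Lemma~\ref{lem:steps} to $p_k$, with $d=4k+16$ and $h=1$. We get a constant $C$ such that, for every $k\geqslant2$, the number $y_1(1)$ has a good formula of size at most $k^C$. This formula is tame, and it is admissible by Remark~\ref{rem:cauchy}.

Let $\varpi$ be a witness function for the class (a). Let $s\geqslant2^C$ and $k=\lfloor s^{1/C}\rfloor$. The formula above has size at most $s$ and its value lies in $(0,2^{-5^{2^k}})$. Therefore
\begin{equation}\label{eq:final}
\varpi(s)>5^{2^k}\geqslant2^{2^{k+1}}\geqslant2^{2^{s^{1/C}}}.
\end{equation}
A witness function for all admissible formulas is one for the class (a), so the first assertion of the theorem follows as well.
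\end{proof}

\section{Proof that scalar formulas have no exponential witness function}\label{sec:scalar}

This section proves Theorem~\ref{th:main}(b). Eliminating variables from \eqref{eq:system} could increase the size exponentially, so we work with the system \eqref{eq:fixed}, whose dimension is fixed.

\subsection{Some remarks}

Elimination usually produces an equation with a denominator, which may vanish at the initial point. The next lemma avoids denominators. It is a polynomial version of the embedding theorem of \citet{Tak81}, and its first two steps are the usual dimension counts. A related statement for differential fields is proved by \citet{Pog15}. We know of no reference for the form that we need, so we give a proof.

\begin{lemma}[Scalar form]\label{lem:scalar}
Let $p\in\Q[X_1,\dots,X_d]^d$, let $L=\partial/\partial X_0+\sum_{i\geqslant1}p_i\,\partial/\partial X_i$, and let $n=2d+3$. Every $X_j$ is a difference of two polynomials $g\in\Q[X_0,\dots,X_d]$, each of which satisfies an identity
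\[L^ng=P(g,Lg,\dots,L^{n-1}g)\]
for some polynomial $P$ with rational coefficients.
\end{lemma}

\begin{proof}
Let $W$ be the space of complex polynomials in $X_0,\dots,X_d$ of degree at most $N$, with a Hermitian norm. The integer $N\geqslant2n$ is chosen below. For $a\in\C^{d+1}$, let $\Gamma_a(t)$ be the local trajectory of $L$ with $\Gamma_a(0)=a$. For $g\in W$ let
\[J_ag=\big(g(a),Lg(a),\dots,L^{n-1}g(a)\big).\]
These are the derivatives of order less than $n$ of $g(\Gamma_a(t))$ at $t=0$. We show that, for $g$ in a nonempty Zariski open subset of $W$, the map $a\mapsto J_ag$ is injective, immersive and proper.

We use the following observation. Let $\psi$ be a polynomial with $\psi(a)=1$, and let $R$ be a polynomial in one variable of degree less than $n$. Then
\begin{equation}\label{eq:jets}
g=\psi\cdot R(X_0-a_0)\qquad\text{satisfies}\qquad g(\Gamma_a(t))=\psi(\Gamma_a(t))\,R(t).
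\end{equation}
So $J_ag$ can be given any value by a choice of $R$. In particular, $J_a$ maps $W$ onto $\C^n$.

\emph{Injectivity.} Let $a\neq b$. Take for $\psi$ the $n$-th power of an affine function equal to $1$ at $a$ and to $0$ at $b$. Then $J_bg=0$ in \eqref{eq:jets}, so $J_a-J_b$ is onto. The triples $(a,b,g)$ with $a\neq b$ and $J_ag=J_bg$ therefore form a variety of dimension $2(d+1)+\dim W-n<\dim W$. Its projection to $W$ lies in a proper algebraic subset.

\emph{Immersion.} Let $\tau\neq0$ be a tangent vector at $a$, and let $\tau(t)$ be its image under the flow. The coordinate $\tau_0(t)$ is constant. The derivative of $a\mapsto J_ag$ in the direction $\tau$ consists of the derivatives of order less than $n$, at $t=0$, of the function $dg_{\Gamma_a(t)}(\tau(t))$. If $\tau_0\neq0$, then for $g=(X_0-a_0)^{l+1}$ this function is $(l+1)t^l\tau_0$. If $\tau_0=0$ and $\tau_i\neq0$, then for $g=X_i(X_0-a_0)^l$ it is $t^l\tau_i(t)$. Taking $0\leqslant l<n$, we see in both cases that the directional derivative is a surjective linear function of $g$. The same dimension count, over the pairs $(a,\tau)$, excludes only a proper algebraic subset of $W$.

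\emph{Properness.} Let $\norm a=|a_i|\geqslant1$, and take $\psi=(X_i/a_i)^M$ in \eqref{eq:jets}. The $i$-th coordinate of $\Gamma_a(t)$, divided by $a_i$, has constant term $1$. Its Taylor coefficients of order less than $n$ are $O(\norm a^{c_0})$, for an integer $c_0$ that depends only on $p$. Hence those of $1/\psi(\Gamma_a(t))$ are $O(\norm a^{c_0n})$, where the implied constant depends on $M$ but the exponent does not. Expanding $R(X_0-a_0)$ costs a further factor $O(\norm a^n)$, and the only coefficient of $\psi$ has modulus $\norm a^{-M}$. Choose $M=(c_0+1)n+1$ and $N=M+n$. Then every unit vector of $\C^n$ has a preimage under $J_a$ of norm $O(1/\norm a)$. So there is $c_1>0$ with
\[\norm{J_ag}\geqslant c_1\norm a\,\dist(g,\ker J_a)\qquad\text{for all }g\in W\text{ and }\norm a\geqslant1.\]
The map $a\mapsto\ker J_a$ is a morphism to the Grassmannian of subspaces of codimension $n$ in $W$. The Zariski closure $Z$ of its image is compact and has dimension at most $d+1$. The union of the subspaces in $Z$ is an algebraic set of dimension at most $d+1+\dim W-n<\dim W$. For $g$ outside this set, $\dist(g,\ker J_a)$ has a positive lower bound by compactness, and so $a\mapsto J_ag$ is proper.

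A proper polynomial map is finite, and a finite injective immersion is an isomorphism onto its closed image \citep[Theorem 14.9]{Har92}. Thus there is a nonempty Zariski open set $W_0\subseteq W$ such that $g,Lg,\dots,L^{n-1}g$ generate the algebra $\C[X_0,\dots,X_d]$ for every $g\in W_0$. In particular, $L^ng$ is a polynomial in them. If $g$ has rational coefficients, then this polynomial can be taken with rational coefficients, by linear algebra. Rational points are Zariski dense in $W$, so there is a rational $g$ with both $g$ and $g+X_j$ in $W_0$.
\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
Apply Lemma~\ref{lem:scalar}, once and for all, to every coordinate of three fields: the field $p^*$, and the two fields that define $\pi$ and $\omega$ in Lemma~\ref{lem:formulas}. This gives finitely many pairs $(g,P)$, which depend neither on $k$ nor on $\lambda$. We take $B\geqslant24^{12}$ large enough in terms of these pairs.

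Consider first an integration node in the formula for $\pi$ or $\omega$, with solution $y$. Its value $y_j(h)$ is a difference of two numbers $f(h)$ with $f(t)=g(t,y(t))$. Such a function satisfies $f^{(n)}=P(f,\dots,f^{(n-1)})$, and its initial values $f^{(i)}(0)=(L^ig)(0,y(0))$ are fixed polynomials in $y(0)$. By Remark~\ref{rem:cauchy}, it is bounded on $|t|<24^{-12}$ by a constant that depends only on $g$. Making this replacement at every node gives formulas of class (b) and size $O(1)$ for $\pi$ and $\omega$. By Lemma~\ref{lem:formulas}, the coordinates of $a_k^*$ then have formulas of class (b) and size $O(k^3)$.

Now let $y$ be the solution of Theorem~\ref{th:fixed}, and let $t_0\in[0,T]$. We claim that $t\mapsto y(t_0+Dt)$ is holomorphic and bounded by $2$ on the disc $|t|<1/20$. Put $q=re^{2i(\mu t_0+t)}$ and $\tilde q=r^2/q$. On this disc, $|q|$ and $|\tilde q|$ are at most $re^{1/10}<1/20$, and $\tilde q=\bar q$ when $t$ is real. Each complex unknown $\chi$ of \eqref{eq:fixed} is a power series in $q$ with real coefficients. Its real and imaginary parts therefore extend as $\frac12(\chi(q)+\chi(\tilde q))$ and $\frac1{2i}(\chi(q)-\chi(\tilde q))$, and these are bounded by $1$ by Lemma~\ref{lem:bounds}. The derivative of $w(t_0+Dt)$ extends as $\frac12(u(q)v(\tilde q)+u(\tilde q)v(q))$, which is also bounded by $1$. This proves the claim.

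Let $(g,P)$ be one of the pairs attached to $p^*$, let $N$ bound the degree of $g$, and put
\[f(t)=D^{-N}g\big(Dt,\,y(t_0+Dt)\big).\]
By the claim, $f$ is bounded on $|t|<1/20$ by a constant that depends only on $g$. It satisfies
\[f^{(n)}=D^{n-N}P\big(D^Nf,\,D^{N-1}f',\,\dots,\,D^{N-n+1}f^{(n-1)}\big),\qquad
f^{(i)}(0)=D^{i-N}(L^ig)\big(0,y(t_0)\big).\]
This scalar equation has bounded order and degree, and its coefficients are rational numbers of binary length $O(k)$. Each coordinate of $y(t_0+Dh)$ is a difference of two numbers of the form $D^Nf(h)$. The powers of $D$ that occur have formulas of size $O(k)$.

Take $h=2^{-\ell}\pi\leqslant\lambda$, where $\ell$ depends only on $\lambda$. If the coordinates of $y(t_0)$ have formulas of class (b) and size at most $s$, then those of $y(t_0+Dh)$ have formulas of class (b) and size $O(s+k)$. After $2^\ell$ steps we reach the time $\pi D=T$. So $y_1(T)=4\pi S_k$ has a formula of class (b) and size $O(k^3)$. By Lemma~\ref{lem:pell} its value lies in $(0,2^{-5^{2^k}})$, and we conclude as in \eqref{eq:final}.
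\end{proof}

\section{Proof that irrationality exponents are unbounded}\label{sec:irr}

In this section $D$ is any positive integer that is not a square.

\begin{proof}[Proof of Theorem~\ref{th:irr}]
As functions of $\log q$, the four functions $\xi,\eta,\zeta,\theta_3$ solve a polynomial system with rational coefficients on $(-\infty,0)$, namely \eqref{eq:halphen} together with $\delta\theta_3=\frac12\eta\theta_3$. Their values at $\log q=-\pi$ are differentially algebraic constants by Lemma~\ref{lem:formulas}, and so is $\log2=\int_0^1dt/(1+t)$. Following the system along a compact interval, we see that their values at $q=2^{-1/2}$ and at $q=2^{-D/2}$ are differentially algebraic constants.

Now let $q=2^{-1/2}e^{2it}$ for $t\in[0,\pi]$. Define $w$ by $w(0)=0$ and
\[w'=\Re\Big((\theta_3(q)-1)\,\overline{q\,(\theta_3(q^D)-1)}\Big).\]
Together with the real and imaginary parts of $q$ and of the four functions at $q$ and at $q^D$, this gives a real polynomial system with rational coefficients. Its initial values are differentially algebraic constants. As in \eqref{eq:parseval}, $w(\pi)=4\pi\gamma_D$. So $\gamma_D$ is a differentially algebraic constant.

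The exponent is computed by the standard argument for lacunary series. Let $\rho=(x_1+y_1\sqrt D)^2$. Then $\rho>4D\geqslant8$. Since $x_n+y_n\sqrt D=(x_1+y_1\sqrt D)^n$, the ratio $x_{n+1}^2/x_n^2$ tends to $\rho$. The $n$-th partial sum of $\gamma_D$ is a reduced fraction $a_n/b_n$ with $b_n=2^{x_n^2}$, and
\[\frac1{b_{n+1}}<\gamma_D-\frac{a_n}{b_n}<\frac2{b_{n+1}},\qquad b_{n+1}=b_n^{\rho+o(1)}.\]
Hence $\gamma_D$ is irrational and its exponent is at least $\rho$.

Conversely, let $a/b$ be a fraction with $b$ large, and choose $n$ with $b_n/b_{n-1}\leqslant4b<b_{n+1}/b_n$. If $a/b=a_n/b_n$, then $b\geqslant b_n$ and $|\gamma_D-a/b|\geqslant b^{-\rho-o(1)}$. Otherwise,
\[\Big|\gamma_D-\frac ab\Big|\geqslant\frac1{bb_n}-\frac2{b_{n+1}}\geqslant\frac1{2bb_n}\geqslant b^{-1-\frac{\rho}{\rho-1}-o(1)},\]
because $b_n^{1-1/\rho+o(1)}\leqslant4b$. Since $1+\rho/(\rho-1)<3<\rho$, the exponent is exactly $\rho$.
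\end{proof}

\section{Conclusion}

The weak witness conjecture is false for differentially algebraic constants. A zero test that only evaluates digits must, in the worst case, read a number of them that is doubly exponential in a power of the size of its input. Bounding the coefficients, the solutions and the time of integration does not prevent this.

Three questions are not settled here. The first is the weak witness conjecture for exp-log constants, since our construction depends on modular functions. The second is whether Theorem~\ref{th:short} holds with rational initial points of polynomial binary length. The third is whether admissible formulas have any computable witness function, which would make their equality decidable.

\end{document}
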